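\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nor}[2]{{\bf N}_{#1}(#2)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\heading}[1]{\par\smallskip\noindent\textsc{#1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{prob}[prop]{Problem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Binary permutation groups without primitivity]{Binary permutation groups without primitivity: alternating socle and linear groups}
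\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all transitive binary actions of the finite almost simple groups with alternating socle. In particular we settle the case of the symmetric groups, which was left open by Gill and Guillot; for $\Sym(n)$ with $n\ge7$ we find the intransitive binary actions as well. We also determine all transitive binary actions of the simple groups $\PSL_n(q)$ with $n\ge3$.

The proofs rest on the study of \emph{critical subgroups}: intersections of point stabilizers that are minimal subject to having more than two elements.
\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

This paper is about the following problem. (Binary actions are defined in \S\ref{s: background}.)

\begin{prob}\label{prob}
Given a finite almost simple group $G$, find all subgroups $H$ such that the action of $G$ on the right cosets of $H$ is binary.
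\end{prob}

For maximal $H$, this is the almost simple case of Cherlin's conjecture on primitive binary groups \cite{cherlin1}, the case to which Cherlin \cite{cherlin2} and Wiscons \cite{wiscons} reduced that conjecture. Gill and Spiga \cite{gs} dealt with the maximal subgroups of groups with alternating socle, and with the maximal $\mathcal{C}_1$-subgroups of classical groups. The proof of the conjecture was completed by Gill, Liebeck and Spiga \cite{gls}.

Much less is known for arbitrary $H$. Gill and Guillot solved Problem~\ref{prob} for the simple groups $\Alt(n)$ in \cite{gg1,gg2}. In \cite[\S1]{gg1} they asked what happens for $\Sym(n)$, listed several families of examples, and reported computations for $n\le 10$. Our first theorem answers their question, and removes the hypothesis of primitivity from \cite[Theorem~A]{gs}. For $\Delta\subseteq\{1,\dots,n\}$, we regard $\Sym(\Delta)$ as the subgroup of $\Sym(n)$ that fixes every point outside $\Delta$.

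\begin{thma}
Let $G$ be almost simple with socle $\Alt(n)$, $n\ge5$, and let $H\le G$. The action of $G$ on the right cosets of $H$ is binary if and only if one of the following holds:
\begin{enumerate}
\item $H=1$ or $H\ge\Alt(n)$;
\item $H$ is generated by an involution of $G\setminus\Alt(n)$;
\item $G=\Sym(n)$ and, up to an automorphism of $G$, $H=\Sym(\Delta)$ with $3\le|\Delta|\le n-1$;
\item $n=5$ and $H$ is a Sylow $2$-subgroup of $\Alt(5)$.
\end{enumerate}
\end{thma}

The automorphism in (3) matters only when $n=6$. The theorem shows that the families listed in \cite{gg1} account for all non-trivial transitive binary actions of $\Sym(n)$ when $n\ge6$; for $\Sym(5)$ one must add~(4). Transitivity can be dropped too.

\begin{cor}\label{c: intrans}
Let $n\ge7$, let $\Sym(n)$ act on a finite set, and let $\mathcal{H}$ be the set of point stabilizers other than $1$ and $\Sym(n)$. The action is binary if and only if one of the following holds:
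\begin{enumerate}
\item every member of $\mathcal{H}$ equals $\Alt(n)$;
\item every member of $\mathcal{H}$ is generated by an odd involution;
\item every member of $\mathcal{H}$ has the form $\Sym(\Delta)$;
\item $n\equiv2\pmod4$, and every member of $\mathcal{H}$ either has the form $\Sym(\Delta)$ with $|\Delta|\le3$, or is generated by a fixed-point-free involution.
\end{enumerate}
\end{cor}

Our second theorem solves Problem~\ref{prob} for the simple linear groups of dimension at least~$3$.

\begin{thmb}
Let $G=\PSL_n(q)$ with $n\ge3$, and let $1<H<G$. The action of $G$ on the right cosets of $H$ is binary if and only if $q$ is odd and $H$ is generated by an involution whose preimages $\hat t\in\SL_n(q)$ satisfy one of the following:
\begin{enumerate}
\item $\hat t$ has two eigenspaces over $\F_q$, of dimensions $k<n-k$, where $k$ is odd, and either $n$ is even or $3k<n$;
\item $\hat t$ has no eigenvalue in $\F_q$, and $q\equiv1\pmod4$.
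\end{enumerate}
\end{thmb}

The groups $\PSL_2(q)$ were treated in \cite{gg2}, where the examples in (1) with $k=1$ and $n$ odd also appear. For $q$ even, Gill, Guillot and Liebeck \cite[Theorem~1]{ggl} had excluded subgroups $H$ of even order. Del Valle and Gill \cite{dvg} have dealt with the sporadic quasisimple groups. They also announce joint work with Liebeck on groups of untwisted Lie rank at most $2$, which includes the case $n=3$ of Theorem~B.

\subsection{Implications, and limitations}

The only core-free maximal subgroups in Theorem~A are those in (3) with $|\Delta|=n-1$, so \cite[Theorem~A]{gs} follows at once. The arguments below use neither a computer nor the classification of the finite simple groups. Besides standard facts, we quote the results of \cite{gg1,gg2} for $G=\Alt(n)$, and a theorem of Gow \cite{gow}.

Theorem~B does not contain \cite[Theorem~B]{gs}: it allows an arbitrary stabilizer, but the group has to be simple and linear. We make no claim about the other classical groups.

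\subsection{Structure and attributions}

The general lemmas are in \S\ref{s: background}. Theorem~A and Corollary~\ref{c: intrans} are proved in \S\ref{s: alternating}, and Theorem~B in \S\ref{s: linear}.

Several ingredients have earlier sources. Lemma~\ref{l: criterion} extends the criteria in \cite[Lemma~2.4]{gg1} and \cite[Lemma~2.3]{gg2} from point stabilizers to their intersections; it can be viewed as a form of the Berge--Duchet test for the Helly property \cite{bd}. Normalizers are used in \cite[\S2]{dvg} much as in Lemma~\ref{l: dense}. The factorizations of even involutions come from \cite{gg1}, and those of transvections and of involutions in characteristic $2$ are in the spirit of \cite{ggl}. The idea of conjugating a long cycle by a $3$-cycle is from \cite{gs}, and Frobenius groups serve as obstructions in \cite[Lemma~1.8.1]{gls}.

\section{Background lemmas}\label{s: background}

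Throughout this section a finite group $G$ acts, on the right, on a finite set $\Omega$. The action need not be transitive or faithful. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$.

Two tuples $I,J\in\Omega^\ell$ are \emph{$2$-subtuple complete} if, for all $i$ and $j$, some element of $G$ maps $(I_i,I_j)$ to $(J_i,J_j)$. The action is \emph{binary} if any two such tuples, of any length, lie in the same $G$-orbit.

Call a subgroup \emph{closed} if it is the point-wise stabilizer of a (possibly empty) subset of $\Omega$. Conjugates and intersections of closed subgroups are closed. An involution $t$ is \emph{closed} if $\gen t$ is closed.

\begin{lem}\label{l: criterion}
The action is binary if and only if
\begin{equation}\label{e: T}
A\cap BC=(A\cap B)(A\cap C)\quad\text{for all closed subgroups $A,B,C$.}
\end{equation}
\end{lem}

\begin{proof}
Suppose that the action is binary. Let $A,B,C$ be the stabilizers of the tuples $I,J,K$, and let $a=bc$ with $a\in A$, $b\in B$, $c\in C$. Put $K'=K^{a^{-1}}=K^{b^{-1}}$. The elements $1,a^{-1},b^{-1}$ show that $(I,J,K)$ and $(I,J,K')$ are $2$-subtuple complete. So $K^g=K'$ for some $g\in A\cap B$. Then $ga\in A\cap C$ and $a=g^{-1}(ga)$. The other inclusion in \eqref{e: T} is trivial.

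Conversely, assume \eqref{e: T}, and take two $2$-subtuple complete tuples of length $\ell\ge3$. By induction on $\ell$, we may suppose that they are $(\omega_1,\dots,\omega_{\ell-1},\alpha)$ and $(\omega_1,\dots,\omega_{\ell-1},\beta)$. Let $A=G_{\omega_1}$, $B=G_{\omega_2}\cap\dots\cap G_{\omega_{\ell-1}}$ and $C=G_\beta$. By induction again, there are $a\in A$ and $b\in B$ with $\alpha^a=\alpha^b=\beta$. Thus $a\in A\cap BC$, so $a=gc$ with $g\in A\cap B$ and $c\in C$. Now $g$ maps the first tuple to the second.
\end{proof}

To verify \eqref{e: T}, it is clearly enough to consider proper subgroups $A,B,C$, and equations $a=bc$ in which none of $a,b,c$ is trivial.

\begin{lem}\label{l: inv}
\leavevmode
\begin{enumerate}
\item Suppose that the action is binary, and let $t,t'$ be distinct closed involutions. Every closed subgroup containing $tt'$ contains $t$ and $t'$. In particular, $tt'$ is not a closed involution.
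\item Suppose that every proper closed subgroup has order at most $2$, and that no closed involution is a product of two closed involutions. Then the action is binary.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply \eqref{e: T} with $B=\gen t$ and $C=\gen{t'}$, and note that $tt'\notin\{1,t,t'\}$. In (2) there are no equations $a=bc$ left to consider.
\end{proof}

\subsection{Critical subgroups}

For the rest of this section the action is assumed to be binary. A closed subgroup $L$ is \emph{critical} if $|L|>2$ and every closed subgroup properly contained in $L$ has order at most $2$. Every closed subgroup of order greater than $2$ contains a critical subgroup, and distinct conjugates of a critical subgroup have at most two elements in common.

An element of a critical subgroup is \emph{dense} if it is neither the identity nor a closed involution.

\begin{lem}\label{l: dense}
Let $x$ be a dense element of a critical subgroup $L$. Then $x$ lies in no other conjugate of $L$. In particular, $\nor G{\gen x}\le\nor GL$.
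\end{lem}

\begin{proof}
If $x\in L^g$, then the closed subgroup $L\cap L^g$ cannot have order $1$ or $2$, so it equals $L$.
\end{proof}

The next lemma is our main tool.

\begin{lem}\label{l: triangle}
Let $x$ be a dense element of a critical subgroup $L$. Suppose that $x=yz$, where $y\in B$ and $z\in C$ for some conjugates $B,C$ of $L$, and suppose that $y\notin L$. Then there are distinct closed involutions $u\in L\cap B$, $v\in L\cap C$ and $w\in B\cap C$ with
\[
x=uv,\qquad y=uw,\qquad z=wv.
\]
In particular, $u$ inverts $x$ and $y$. Moreover, $y$ and $z$ are dense in $B$ and $C$, and $\cent G{\gen{x,y}}$ centralizes $u$, $v$ and $w$.
\end{lem}

\begin{proof}
Neither $y$ nor $z$ lies in $L$, so $B\ne L\ne C$. By Lemma~\ref{l: dense}, $x$ lies in neither $B$ nor $C$, and so $B\ne C$. Hence the three pairwise intersections have order at most $2$.

By \eqref{e: T}, $x=uv$ with $u\in L\cap B$ and $v\in L\cap C$. Both factors are non-trivial because $x\notin B\cup C$. The element $w=u^{-1}y=vz^{-1}$ lies in $B\cap C$, and is non-trivial because $y\notin L$. So $u,v,w$ are involutions that generate the three intersections, and they are distinct because $x,y,z\ne1$. By Lemma~\ref{l: inv}(1), $y$ and $z$ are dense. An element that centralizes $x$ and $y$ therefore normalizes $L$, $B$ and $C$, and so centralizes $u,v,w$.
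\end{proof}

We also need a supply of factorizations. In any group, if $\tau$ commutes with $\tau^x$ and $\rho=\tau\tau^x$, then $(\rho^x)^{-1}\rho=(\tau^{x^2})^{-1}\tau$. Multiplying on the left by $x^2$ gives $x\cdot x^\rho=(x^2)^\tau$, that is,
\begin{equation}\label{e: identity}
x=(x^2)^\tau\,(x^{-1})^\rho.
\end{equation}

\begin{lem}\label{l: comm}
Let $L$ be critical, let $x\in L$ with $x^2\ne1$, and let $\tau\in G$ commute with $\tau^x$. Suppose that $g=[x^2,\tau]=(\tau^{x^2})^{-1}\tau$ does not lie in $L$. Then there is a closed involution $u\in L\cap L^\tau$ such that $u$ inverts $x$ and $ux^2$ inverts $g$. Moreover, $g$ does not commute with $x$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l: triangle} to \eqref{e: identity}, with $y=(x^2)^\tau=x^2g$. As $u$ inverts $x$ and $y$, we have $g^u=x^2y^{-1}$, and so $g^{ux^2}=y^{-1}x^2=g^{-1}$. If $g$ commuted with $x$, then $x$ would centralize $\gen{x,y}$, and hence $u$. This would force $x^2=1$.
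\end{proof}

\section{Alternating socle}\label{s: alternating}

In this section $G$ is almost simple with socle $S=\Alt(n)$. Words such as ``cycle'' and ``fixed point'' refer to the action on $\{1,\dots,n\}$. Every involution of $S$ is a product of two of its $S$-conjugates:
\begin{equation}\label{e: even}
\prod_i(a_i\,b_i)(c_i\,d_i)=\prod_i(a_i\,c_i)(b_i\,d_i)\cdot\prod_i(a_i\,d_i)(b_i\,c_i).
\end{equation}
By Lemma~\ref{l: inv}(1), \emph{in a binary action of $G$ no closed involution lies in $S$}.

\begin{prop}\label{p: alt}
Suppose that $G\ne S$, and let $L$ be a critical subgroup for a binary action of $G$, with $S\not\le L$. Then $G=\Sym(n)$ and one of the following holds:
\begin{enumerate}
\item up to an automorphism of $G$, $L=\Sym(\{1,2,3\})$;
\item $n=5$ and $L$ is a Sylow $2$-subgroup of $S$.
\end{enumerate}
\end{prop}

We first deduce Theorem~A and its corollary.

\begin{proof}[Proof of Theorem A]
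Call a subgroup \emph{listed} if it appears in the theorem. We begin by checking that listed subgroups give binary actions. In (1), $H$ is normal, so the only closed subgroups are $H$ and $G$, and \eqref{e: T} holds. In (2), a product of two closed involutions lies in $S$, because $G/S$ is abelian; so Lemma~\ref{l: inv}(2) applies. In (3), every closed subgroup is also closed for the natural action of $\Sym(n)$, which is binary; so \eqref{e: T} holds. In (4), if $a=bc$ with $a,b,c$ involutions of $\Alt(5)$, then they commute, so the Sylow $2$-subgroups of $\Alt(5)$ containing them coincide; again \eqref{e: T} holds.

We turn to the converse. For $G=S$ this is known: if $H<\Alt(n)$ gives a binary action, then $H=1$ when $n\ge6$ \cite[Theorem~1.2]{gg1}, and $H$ is trivial or a Sylow $2$-subgroup when $n=5$ \cite[Theorem~1.2]{gg2}. So let $G\ne S$, and fix a binary action of $G$. We show that every closed subgroup is listed.

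Let $H$ be a minimal counterexample. Then $|H|>2$ and $S\not\le H$, so $H$ contains a critical subgroup $L$ as in Proposition~\ref{p: alt}. In particular $G=\Sym(n)$.

\heading{Case 1:} $n=5$ and $L=\gen{(1\,2)(3\,4),(1\,3)(2\,4)}$.

As $H$ is not listed, it is $\Alt(\{1,2,3,4\})$ or a dihedral subgroup of order $8$ of $\Sym(\{1,2,3,4\})$. The closed subgroup $H\cap H^{(4\,5)}$ is the stabilizer of $4$ in $H$. In the first case it has order $3$, contrary to Proposition~\ref{p: alt}. In the second it is generated by a transposition, and Lemma~\ref{l: inv}(1) gives $(1\,2)\in L$, which is false.

\heading{Case 2:} $L=\Sym(\{1,2,3\})$, after twisting the action by an automorphism.

Let $\Delta=\{1\}\cup\{i\mid(1\,i)\in H\}$. Then $\Sym(\Delta)<H$, and each image of $\Delta$ under $H$ is equal to $\Delta$ or disjoint from it. Let $K$ be the point-wise stabilizer of $\Delta$ in $H$.

We claim that $K$ is semiregular on the complement of $\Delta$. Suppose that $1\ne y\in K$ fixes $b\notin\Delta$, and let $\tau=(3\,b)$. As $(1\,b)\in H^\tau\setminus H$, the subgroup $H\cap H^\tau$ is proper in $H$, so it is listed. It contains $(1\,2)$ and $y$. A listed subgroup that contains a transposition has the form $\Sym(\Gamma)$. (When $n=6$, the image of $\Sym(5)$ under an outer automorphism contains no transposition.) So $\Gamma$ contains $1$ and the support of $y$. This contradicts the definition of $\Delta$, and the claim follows.

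By the claim, $K$ contains no $\Sym(\Delta^h)$ with $h\in H$. Hence $H$ preserves $\Delta$, and $H=\Sym(\Delta)\times K$ with $K\ne1$. Take $1\ne y\in K$ and $b\notin\Delta$, and put $b'=b^y$ and $\tau=(1\,b)$. Then
\[
y=y^\tau\cdot(1\,b)(1\,b'),
\]
and $\Sym(\{1,b,b'\})$ is closed. By \eqref{e: T}, $y=hk$ with $h\in H\cap H^\tau$ and $k\in H\cap\Sym(\{1,b,b'\})$. The element $h$ preserves both $\Delta$ and $\Delta^\tau$, so it fixes $b$. Thus $k\ne1$ and, since $k$ preserves $\Delta$, we get $k=(b\,b')\in K$. By semiregularity, $|\Delta|=n-2$ and $H$ is the stabilizer of $\{b,b'\}$.

Therefore the set-wise stabilizers $A,B,C$ of $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ are closed. The element $(1\,2)(3\,4)=(1\,3)(2\,4)\cdot(1\,4)(2\,3)$ lies in $A\cap BC$, whereas $A\cap B$ and $A\cap C$ both fix $1$. This contradicts \eqref{e: T}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: intrans}]
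Suppose that the action is binary. Then so is the action on each orbit, and Theorem~A describes the members of $\mathcal H$. If $\Sym(\Delta)\in\mathcal H$, then, intersecting conjugates, we see that $\Sym(\Gamma)$ is closed whenever $|\Gamma|\le|\Delta|$.

Assume that (1) fails. Then there are two distinct closed odd involutions, and so $\Alt(n)\notin\mathcal H$ by Lemma~\ref{l: inv}(1). Assume that (2) and (3) fail as well. Then $\mathcal H$ contains some $\Sym(\Delta)$ with $|\Delta|\ge3$, and some $\gen t$, where $t=(1\,2)(3\,4)\cdots$ is an odd involution moving at least six points. Take any such $\Delta$ and $t$. If $t$ fixes a point $j$, then $1\ne t\,t^{(2\,j)}\in\Sym(\{1,2,j\})$, contrary to Lemma~\ref{l: inv}(1). So $t$ is fixed-point-free and $n\equiv2\pmod4$. Similarly, $1\ne t\,t^{(2\,3)}\in\Sym(\{1,2,3,4\})$ shows that $|\Delta|=3$. Thus (4) holds.

Conversely, (1), (2) and (3) give binary actions by the arguments at the start of the previous proof. In (4), consider an equation $a=bc$ in non-trivial elements of proper closed subgroups $A,B,C$, and let $m$ be the number of fixed-point-free involutions among $a,b,c$. If $m=0$, then $A,B,C$ are closed for the natural action, and \eqref{e: T} holds for them. We cannot have $m=1$, because $n>6$, nor $m=3$, by parity. If $m=2$, then the third element is a $3$-cycle inverted by a fixed-point-free involution, which is impossible.
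\end{proof}

\subsection{Proving Proposition~\ref{p: alt}}

Let $L$ be as in the proposition, and write $M=L\cap S$ and $N=\nor GL$. We have $M\ne1$. This is clear if $|G:S|=2$; otherwise $G=\Aut(\Alt(6))$, which does not split over $S$ because $M_{10}\setminus S$ contains no involution. As $1<M<S$, we have $S\not\le N$. Every non-trivial $x\in M$ is dense, and so $\nor G{\gen x}\le N$.

One calculation will be needed twice.

\begin{lem}\label{l: cycle}
Let $x\in\Sym(n)$ have prime order $p\ge5$. Label the points so that $c=(0\,1\,\cdots\,p-1)$ is a cycle of $x$, and let $y=x^{(1\,2\,3)}$. Then $x^{-1}y$ is a $3$-cycle, and both factors of $x=y^{-1}\cdot yx$ have the cycle type of $x$. If $u\in\Sym(n)$ inverts $x$ and $y$, then $p=5$ and $u$ inverts $c$.
\end{lem}

\begin{proof}
On the support of $c$, the element $xy$ acts as the $p$-cycle
\[
(0\ 4\ 6\ \cdots\ p-1\ \ 2\ 1\ 3\ 5\ \cdots\ p-2),
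\]
and elsewhere it acts as $x^2$. So $xy$, and hence $yx$, has the cycle type of $x$. The supports of $xy^{-1}$ and $x^{-1}y$ are $\{0,1,3\}$ and $\{1,2,4\}$, and $u$ maps the first to the second. Thus $u$ preserves the support of $c$, and acts on it as $i\mapsto s-i \pmod p$ for some $s$. From $\{s,s-1,s-3\}=\{1,2,4\}$ we get $s=2$, and then $-1\equiv4\pmod p$.
\end{proof}

\subsection{The degree $n$ is not $6$}

Here $G=\Sym(n)$, and closed involutions are odd. The next three lemmas prove Proposition~\ref{p: alt} in this case.

\begin{lem}\label{l: 3cycle}
If $(1\,2\,3)\in L$, then $L=\Sym(\{1,2,3\})$.
\end{lem}

\begin{proof}
The group $N$ contains, and hence equals, the maximal subgroup $\Sym(\{1,2,3\})\times\Sym(\{4,\dots,n\})$. The same reasoning applies to any $3$-cycle of $L$, so all of them have support $\{1,2,3\}$.

Apply Lemma~\ref{l: triangle} to $(1\,2\,3)=(1\,2\,4)(1\,4\,3)$. The odd involution $u\in L$ inverts $(1\,2\,3)$ and $(1\,2\,4)$, so it swaps $1,2$ and fixes $3,4$. If $u$ moved some $j\ge5$, then $[u,(4\,j)]\in L$ would be a $3$-cycle moving $4$. Hence $u=(1\,2)$. So all transpositions are closed, and $L=\Sym(\{1,2,3\})\times K$, where $K\trianglelefteq\Sym(\{4,\dots,n\})$ contains no $3$-cycle.

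If $K\ne1$, then either $n=7$ and $K$ is a Klein four-group, or $n=5$ and $K=\gen{(4\,5)}$. In the first case, Lemma~\ref{l: inv}(1) applied to $(4\,5)(6\,7)$ gives $(4\,5)\in K$, which is false. In the second, $(1\,2)(4\,5)\in M$ is centralized by $(1\,4)(2\,5)\notin N$, a contradiction.
\end{proof}

\begin{lem}\label{l: double}
If $L$ contains $x=(1\,2)(3\,4)$ but no $3$-cycle, then $n=5$ and $L=E$, where $E=\gen{x,(1\,3)(2\,4)}$.
\end{lem}

\begin{proof}
If $E\not\le L$, then Lemma~\ref{l: triangle}, applied to \eqref{e: even}, gives an odd involution that centralizes $E\times\Sym(\{5,\dots,n\})$. But the centralizer of this group is $E$, as $n\ne6$. So $E\le L$. The centralizers of the involutions of $E$ generate $\Sym(\{1,2,3,4\})\times\Sym(\{5,\dots,n\})$, which therefore lies in $N$. If $n=5$, then $N=\Sym(\{1,2,3,4\})$, and hence $L=E$.

Suppose that $n\ge7$. The element $y=(1\,2)(5\,6)$ is not in $L$, because $[y,(6\,7)]$ is a $3$-cycle. Apply Lemma~\ref{l: triangle} to $x=y\cdot(3\,4)(5\,6)$. The odd involution $u\in L$ centralizes $(1\,2)$, $(3\,4)$, $(5\,6)$ and $\Sym(\{7,\dots,n\})$. So it is the product of an odd number of the transpositions $(1\,2)$, $(3\,4)$, $(5\,6)$, $(7\,8)$, the last being allowed only if $n=8$. It involves exactly one of the first two, or exactly one of the last two. Accordingly, $[u,(2\,3)]$ or $[u,(6\,7)]$ is a $3$-cycle in $L$, a contradiction.
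\end{proof}

\begin{lem}\label{l: small}
The group $L$ contains a $3$-cycle or a double transposition.
\end{lem}

\begin{proof}
Suppose not. If $\tau$ is a transposition and $h\in L\cap L^\tau$, then $[h,\tau]$ is a product of two transpositions and lies in $L$, so it is trivial. Thus
\begin{equation}\label{e: star}
L\cap L^\tau\text{ centralizes }\tau,\text{ for every transposition }\tau.
\end{equation}
In particular, $L$ centralizes every transposition that normalizes it, and the same is true of the conjugates of $L$. Let $x\in M$ have prime order $p$. Each cycle of $x$ centralizes $x$, and so lies in $N$.

\heading{Case 1:} $p=2$.

Write $x=yz$ as in \eqref{e: even}. Then $y\notin L$, because $y$ does not centralize $(a_1\,b_1)$. In the notation of Lemma~\ref{l: triangle}, the groups $L$, $B$, $C$ centralize $(a_1\,b_1)$, $(a_1\,c_1)$, $(a_1\,d_1)$ respectively. So $u$ and $v$ both fix $a_1$, whereas $x=uv$ does not.

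\heading{Case 2:} $p=3$.

Let $c=(1\,2\,3)$ be a cycle of $x$. Suppose first that $x$ fixes a point, say $4$. Then $\tau=(1\,2)(3\,4)$ commutes with $\tau^x$, and $[x^2,\tau]$ is a double transposition on $\{1,2,3,4\}$. The involution $u$ of Lemma~\ref{l: comm} preserves this set and inverts $x$, so it inverts $c$. Hence $c=[c,u]\in L$, a contradiction.

So no element of order $3$ in $L$ has a fixed point. In particular $n\ge9$, and we may assume that $c'=(4\,5\,6)$ is a cycle of $x$. Apply Lemma~\ref{l: comm} with $\tau=(1\,4)$, for which $[x^2,\tau]=(3\,6)(1\,4)$. By \eqref{e: star}, $u$ preserves $\{1,4\}$, so $c^u$ is $c^{-1}$ or $c'^{-1}$. Now $[c,u]\in L$ has order $3$ and moves at most six points, a contradiction.

\heading{Case 3:} $p\ge5$.

In Lemma~\ref{l: cycle} we have $y\notin L$, because $x^{-1}y$ is a $3$-cycle. By Lemmas~\ref{l: triangle} and~\ref{l: cycle}, $p=5$ and some $u\in L$ inverts $c$. So $c^{-2}=[c,u]\in L$, and we may assume that $x=(1\,2\,3\,4\,5)$.

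An involution of $\Sym(\{1,\dots,5\})$ that inverts $x$ is even. As $u$ is odd, this excludes $n=5$. So $n\ge7$, and $L$ centralizes every transposition of $\Sym(\{6,\dots,n\})$. Let $y=(1\,3\,2\,4\,6)$. Then $y\notin L$, because $y$ does not centralize $(6\,7)$, and $xy=(1\,4\,5\,3\,6)$ is a $5$-cycle. Lemma~\ref{l: triangle}, applied to $x=y^{-1}\cdot yx$, gives an odd involution of $L$ that inverts $x$ and $y$. It preserves their supports, so it fixes $6$, and hence it fixes all of $6,\dots,n$. So it is even, a contradiction.
\end{proof}

\subsection{The degree $n$ is $6$}

Since $G\trianglelefteq\Aut(S)$, we may twist the action by any element of $\Aut(S)$. Recall that the elements of $\Aut(S)\setminus\Sym(6)$ interchange the two classes of elements of order $3$, the two classes of odd involutions of $\Sym(6)$, and the two classes of Klein four-subgroups of $S$. Recall also that a non-trivial subgroup of $S$ of odd order has order $3$, $9$ or $5$.

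\begin{lem}
If $n=6$, then $G=\Sym(6)$ and, up to an automorphism, $L=\Sym(\{1,2,3\})$.
\end{lem}

\begin{proof}
There are three cases.

\heading{Case 1:} $|M|$ is even.

We may assume that $x=(1\,2)(3\,4)\in M$. Put $E_1=\gen{x,(1\,2)(5\,6)}$ and $E_2=\gen{x,(1\,3)(2\,4)}$. Some element of $\Aut(S)\setminus\Sym(6)$ fixes $x$ and interchanges $E_1$ and $E_2$. If $E_i\le L$, then $N$ contains the centralizers in $S$ of the involutions of $E_i$, and these generate $\nor S{E_i}\cong\Sym(4)$. The two normalizers are distinct maximal subgroups of $S$, so we may assume that $E_1\not\le L$.

Lemma~\ref{l: triangle} now gives three distinct closed involutions in $\cent{\Aut(S)}{E_1}=\gen{(1\,2),(3\,4),(5\,6)}$. They are odd, so one of them is a transposition. Thus all transpositions are closed, and $(1\,2)\in L$ by Lemma~\ref{l: inv}(1).

If $E_2\not\le L$, then by symmetry all triple transpositions are closed. As $x=(5\,6)\cdot(1\,2)(3\,4)(5\,6)$, we get $(5\,6)\in L$ and $E_1\le L$, which is false. So $E_2\le L$, and $\Alt(\{1,2,3,4\})\le N$. Since $(1\,2)\in L$, it follows that $\Sym(\{1,2,3,4\})\le L$. Then $(4\,5\,6)$ centralizes a non-trivial element of $M$, so it lies in $N$. This gives $S\le N$, a contradiction.

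\heading{Case 2:} $|M|=5$.

Let $x$ generate $M$, and take $y\notin L$ as in Lemma~\ref{l: cycle}. By Lemma~\ref{l: triangle}, a closed involution $u$ inverts $x$ and $y$. So $u$ normalizes the point stabilizer $\gen{x,y}\cong\Alt(5)$, whose normalizer in $\Aut(S)$ is the corresponding $\Sym(5)$. As $u$ inverts a $5$-cycle, it is even, a contradiction.

\heading{Case 3:} $|M|\in\{3,9\}$.

After twisting, $(1\,2\,3)\in M$, and clearly $(1\,2\,4)\notin L$. By Lemma~\ref{l: triangle}, a closed involution $u\in L$ inverts both. It normalizes $\gen{(1\,2\,3)}$, so it lies in $\Sym(6)$, and, being odd, it equals $(1\,2)$. If $|M|=9$, the same argument applied to $(4\,5\,6)$ gives $(4\,5)\in L$, and then $|M|$ is even. So $|M|=3$. Hence $L\le\Sym(6)\le G$ and $L=\Sym(\{1,2,3\})$.

If $G=\Aut(S)$, then some conjugate $A$ of $L$ contains $(1\,2\,3)(4\,5\,6)$ and is semiregular. This violates \eqref{e: T}, with $B=\Sym(\{1,2,3\})$ and $C=\Sym(\{4,5,6\})$. So $G=\Sym(6)$.
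\end{proof}

This completes the proof of Proposition~\ref{p: alt}.

\section{Linear groups}\label{s: linear}

In this section $G=\PSL(V)$, where $V$ has dimension $n\ge3$ over $\F_q$, a field of characteristic $p$. A \emph{lift} of $x\in\PGL(V)$ is a preimage $\hat x\in\GL(V)$. We call $x$ \emph{reducible} if $\hat x$ preserves a proper non-zero subspace, and \emph{irreducible} otherwise. Unipotent elements are identified with their images in $G$. Lifts of two commuting involutions either commute or anticommute.

For $v\in V$ and $\varphi\in V^*$ with $\varphi(v)\ne-1$, let $T(v,\varphi)\in\GL(V)$ be the map $w\mapsto w+\varphi(w)v$. If $v$ and $\varphi$ are non-zero and $\varphi(v)=0$, this is a transvection, with centre $\gen v$ and axis $\ker\varphi$. The conjugate of $T(v,\varphi)$ by $\hat x$ is the map $w\mapsto w+\varphi(w\hat x^{-1})\,v\hat x$.

We use three facts.
\begin{enumerate}
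\item[(F1)] If $x\in G$ is irreducible or an involution, then its $\PGL(V)$-conjugates are $G$-conjugates. Indeed, the determinant maps $\cent{\GL(V)}{\hat x}$ onto $\F_q^*$. For semisimple $\hat x$, this is because the centralizer is a product of general linear groups over extensions of $\F_q$. For an involution with $p=2$, use the scalars on a Jordan block of size $2$.
\item[(F2)] A reducible element normalizes an elementary abelian $p$-subgroup $Q$ with $\cent GQ=Q$, namely the group acting trivially on $U$ and $V/U$, where $U$ is a proper non-zero invariant subspace.
\item[(F3)] In a finite simple group of Lie type, the product of any two regular semisimple classes contains every non-trivial semisimple element \cite[Theorem~2]{gow}. Irreducible elements of $G$ are regular semisimple.
\end{enumerate}

\subsection{The method}

We shall show that no proper subgroup of $G$ is critical for a binary action. This leaves only stabilizers of order $2$, and these are governed by the next lemma.

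\begin{lem}\label{l: edges}
An involution $t\in G$ is not a product of two of its conjugates if and only if $q$ is odd and $t$ is as in {\rm(1)} or {\rm(2)} of Theorem~B.
\end{lem}

\begin{proof}
By (F1), we may work up to conjugacy in $\PGL(V)$.

\heading{Case 1:} $q$ is even.

Let $k$ be the rank of $t-1$. If $k=1$, then $t=T(e,\psi)$ is a transvection, and
\begin{equation}\label{e: trans}
T(e,\psi)=T(e,\varphi)\,T(e,\psi-\varphi)\quad\text{whenever $\varphi(e)=0$ and $\varphi\notin\gen\psi$.}
\end{equation}
Let $k\ge2$. For a $k\times k$ matrix $Y$, put $t_Y=\left(\begin{smallmatrix}I&Y\\0&I\end{smallmatrix}\right)\oplus I_{n-2k}$. We may take $t=t_I$, and $t_Y$ is conjugate to $t$ whenever $Y$ is invertible. There are $(q-1)^2q^{k-2}$ monic polynomials of degree $k$ that vanish at neither $0$ nor $1$. If $Y$ is the companion matrix of one of them, then
\begin{equation}\label{e: companion}
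t=t_Y\,t_{I+Y}
\end{equation}
is a product of two conjugates of $t$.

\heading{Case 2:} $q$ is odd, and $t$ has a lift with square $1$ whose $(-1)$-eigenspace has dimension $k\le n/2$, where $k<n/2$ or $k$ is even.

Take two diagonal involutions whose $(-1)$-eigenspaces have dimension $k$ and meet in dimension $j$; any $j$ with $0\le j\le k$ is possible. The $(-1)$-eigenspace of their product has dimension $2(k-j)$. This can be made equal to $k$ or $n-k$ precisely when $k$ is even, or $n-k$ is even and $n\le3k$; that is, precisely when (1) fails. Conversely, let $k<n/2$ and let $t=yz$ with $y,z$ conjugate to $t$. The lifts of $y$ and $z$ cannot anticommute, as their eigenspaces have unequal dimensions. So they are simultaneously diagonalizable, and (1) fails.

\heading{Case 3:} $q$ is odd, and Case 2 does not apply.

Take $\hat t\in\SL(V)$, and let $\hat t^{\,2}=c\in\F_q$. Either $c$ is a non-square, or $\hat t$ has two eigenspaces of odd dimension $n/2$. In both cases $\hat t=a\otimes I_{n/2}$, where $a\in\GL_2(q)$ has trace $0$ and determinant $-c$. In particular
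\begin{equation}\label{e: det}
(-c)^{n/2}=1.
\end{equation}
If (2) fails, then $n/2$ is odd, or $c$ and $-1$ are both non-squares; either way, $-c$ is a square. So $a$ maps to an involution of $\PSL_2(q)$. This involution lies in a subgroup $\Alt(4)$, where it is a product of two of its conjugates; hence so is $t$. If (2) holds, then two commuting conjugates $y,z$ of $t$ have lifts with square $c$, and $(\hat y\hat z)^2=\pm c^2$ is a square in $\F_q$. So $yz\ne t$.
\end{proof}

\subsection{Excluding critical subgroups}

\begin{prop}\label{p: linear}
In a binary action of $G$, every proper closed subgroup has order at most $2$.
\end{prop}

\begin{proof}
Suppose not, and let $L<G$ be critical.

\heading{Step 1:} $p$ does not divide $|L|$.

Suppose that $x\in L$ has order $p$. We first prove that
\begin{enumerate}
\item[(a)] $L$ contains a transvection;
\item[(b)] if $L$ contains the transvection $T(e,\psi)$, then it contains $T(e,\varphi)$ whenever $\varphi(e)=0$ and $\varphi\notin\gen\psi$.
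\end{enumerate}

Let $p$ be odd, and write $x=1+X$. Choose $v$ with $vX\ne0=vX^2$. Then $VX+\gen v\ne V$: this is clear if $x$ has at least two Jordan blocks, and otherwise $v\in VX$ because $n\ge3$. Choose $\varphi\ne0$ vanishing on $VX+\gen v$, and let $\tau=T(v,\varphi)$. Then $\tau^x=T(v+vX,\varphi)$ commutes with $\tau$, and the transvection $[x^2,\tau]=T(-2vX,\varphi)$ commutes with $x$. By Lemma~\ref{l: comm} it lies in $L$, which proves (a). For (b), take $x=T(e,\psi)$ and choose $v\in\ker\varphi$ with $\psi(v)=-1/2$.

Let $p=2$. By Lemmas~\ref{l: edges} and~\ref{l: inv}(1), there are no closed involutions. So, by Lemma~\ref{l: triangle}, whenever an involution of $L$ is a product of two of its conjugates, both factors lie in $L$. Thus (b) follows from \eqref{e: trans}. For (a), we may assume that $x=t_I$ with $k\ge2$. If $(k,q)\ne(2,2)$, then \eqref{e: companion} gives $t_Y,t_{Y'}\in L$ for two distinct companion matrices $Y,Y'$, and $t_Yt_{Y'}=t_{Y+Y'}$ is a transvection. If $k=q=2$, then $x$ lies in a natural subgroup $\SL_4(2)\cong\Alt(8)$. Comparing class sizes, the $105$ transvections of this subgroup correspond to the fixed-point-free involutions, and we may take $x=(1\,2)(3\,4)$. From
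\[
x=(1\,2)(5\,6)\cdot(3\,4)(5\,6)=(1\,2)(7\,8)\cdot(3\,4)(7\,8)
\]
we deduce that $L$ contains $(1\,2)(5\,6)\cdot(3\,4)(7\,8)$, and (a) follows.

By (b), if $L$ contains a transvection, then it contains generators for the group of all transvections with the same centre. Twisting the action by the inverse-transpose automorphism, we see that $L$ also contains all transvections with the same axis. Any two $1$-spaces lie in a common hyperplane, so $L$ contains every transvection. Hence $L=G$, a contradiction.

\heading{Step 2:} $L$ contains no Klein four-group.

Let $E=\{1,x,y,z\}\le L$ be one; then $q$ is odd. By Lemma~\ref{l: inv}(1), some element of $E$ is dense. It suffices to find a linear map $X\ne0$ with $X^2=0$ that commutes with a lift of a dense element of $E$, and anticommutes with a lift of some $s\in E$. For then $g=1+X$ normalizes $L$, by Lemma~\ref{l: dense}, and $[g,s]=g^{-2}\in L$ has order $p$, contrary to Step~1.

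Suppose that the lifts of $x,y,z$ anticommute, and label them so that $x$ is dense. The maps $\hat x,\hat y$ generate a quaternion algebra over $\F_q$, which is split. So $V=W\otimes U$ with $\dim W=2$ and $\dim U\ge2$, and $\hat x=a\otimes1$, $\hat y=b\otimes1$. Take $X=a\otimes Y$, where $Y\ne0=Y^2$.

Suppose next that the lifts commute, and that all have eigenvalues in $\F_q$. Again let $x$ be dense. We may assume that $\hat x$ and $\hat y$ are diagonal with entries $\pm1$. As $y\notin\gen x$, the map $\hat y$ has both eigenvalues on some eigenspace of $\hat x$, and we can take $X$ to be a suitable off-diagonal matrix unit.

In the remaining case, we may choose the labels and the commuting lifts so that $\hat z^2=1$, $\hat y=\hat x\hat z$, and $\hat x^2$ is a non-square. Then $V$ is a vector space over $\F_q[\hat x]\cong\F_{q^2}$, and the eigenspaces $V_+,V_-$ of $\hat z$ are $\F_{q^2}$-subspaces. If $x$ is dense, take $X\ne0$ to be $\F_{q^2}$-linear with $V_+X\le V_-$ and $V_-X=0$. The case where $y$ is dense is symmetric. Otherwise $z$ is dense and $x$ is closed. Then $q\equiv1\pmod4$, by Lemmas~\ref{l: inv}(1) and~\ref{l: edges}. Since $\pm1$ are squares, \eqref{e: det} gives $n\ne4$. So one of $V_\pm$ has $\F_{q^2}$-dimension at least $2$. Let $X$ be zero on the other eigenspace and, on this one, a non-zero map with square zero that is semilinear with respect to $\lambda\mapsto\lambda^q$. Then $X$ commutes with $\hat z$ and anticommutes with $\hat x$.

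\heading{Step 3:} $L$ contains no element of order $4$.

Let $x$ be one, so that $q$ is odd. Take $\hat x\in\SL(V)$, with $\hat x^4=c\in\F_q$. If $x$ were irreducible, then the characteristic polynomial of $\hat x$ would be an irreducible factor of $Z^4-c$ of degree $n\ge3$. The roots of $Z^4-c$ in $\F_q$ come in pairs $\pm\lambda$, so $n=4$, and $-c=\det\hat x=1$. But $Z^4+1$ is reducible over every finite field.

So $x$ is reducible. Take $Q$ as in (F2), and $\tau\in Q$ not commuting with $x^2$. Then $[x^2,\tau]$ has order $p$, so it is not in $L$. By Lemma~\ref{l: comm}, an involution $u\in L$ inverts $x$. Now $\gen{u,x^2}$ contradicts Step~2.

\smallskip

By Steps 2 and 3, $|L|$ is not divisible by $4$. Hence the elements of odd order in $L$ form a subgroup $O$ of index at most $2$, and $O\ne1$.

\heading{Step 4:} every non-trivial element of $O$ is irreducible.

Otherwise some $x\in O$ of prime order is reducible. Take $Q$ as in (F2). By Maschke's theorem, $x$ acts non-trivially on some minimal non-trivial $x$-invariant subgroup $F$ of $Q$. We identify $F$ with a field $\F_p(\lambda)$ on which $x$ acts as multiplication by $\lambda$, where $\lambda^2\ne1$. The map $\tau\mapsto[x^2,\tau]=(1-\lambda^2)\tau$ is a bijection of $F$, and $F\cap L$ is trivial. So Lemma~\ref{l: comm} gives, for each non-zero $g\in F$, an involution $s_g\in L$ that inverts both $x$ and $g$. In particular $|L|$ is even, so $p$ is odd.

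The $\gen x$-conjugates of $g$ generate $F$, so $s_g$ normalizes $F$. It acts semilinearly, with respect to a field automorphism $\alpha\mapsto\bar\alpha$ that satisfies $\bar\lambda=\lambda^{-1}$. This automorphism has order $2$, so $|F|=p^{2f}$ for some $f$. As $s_g$ maps $g$ to $-g$, it acts as $\alpha\mapsto-(g/\bar g)\,\bar\alpha$. When $g$ varies, $-g/\bar g$ runs over all $p^f+1$ elements of norm $1$. The involutions $s_g$ therefore induce on $F$ a dihedral group of order $2(p^f+1)$. So $4$ divides $|L|$, a contradiction.

\smallskip

From now on, fix $1\ne x\in O$.

\heading{Step 5:} $L$ contains no closed involution.

Such an involution $t$ is semisimple, by Step 1. By (F3), $t=yz$ with $y,z$ conjugate to $x$. Let $B\ni y$ and $C\ni z$ be conjugates of $L$. By \eqref{e: T} with $A=\gen t$, one of $B,C$ contains $t$, and hence contains both $y$ and $z$. The elements of odd order in that group form a subgroup, so $t=yz$ has odd order, which is absurd.

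\heading{Step 6:} the final contradiction.

By Step 5 and Lemma~\ref{l: triangle}, whenever $x=yz$ with $y$ and $z$ in conjugates of $L$, both $y$ and $z$ lie in $L$.

Suppose that $(n,q)\ne(3,2)$. Fix $0\ne v\in V$, and choose $\varphi\ne0$ with
\[
\varphi(v\hat x)=\varphi(v\hat x^{-1})=0,\qquad\varphi(v)\ne-1.
\]
This is possible: if $n\ge4$ we can arrange that $\varphi(v)=0$, and if $q>2$ we can rescale $\varphi$. These conditions ensure that $\tau=T(v,\varphi)$ commutes with $\tau^{\hat x}$. So \eqref{e: identity} holds in $\PGL(V)$ and, by (F1), its two factors are $G$-conjugate to $x^2$ and $x^{-1}$. Thus $(x^2)^\tau\in O$, and so $[x^2,\tau]\in O$.

The lift $(\tau^{\hat x^2})^{-1}\tau$ of this commutator fixes point-wise a subspace of dimension at least $n-2\ge1$. By Step 4 it is a scalar, and hence the identity. So $\hat x^2$ commutes with $\tau$, and preserves $\gen v$. This contradicts Step~4.

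Finally, let $G=\PSL_3(2)\cong\PSL_2(7)$. Here $x$ has order $7$. The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$ generate $\SL_2(7)$, and their product has trace $-2$. So their images $y,z$ generate $G$, and $y$, $z$, $yz$ all have order $7$. Replacing $L$ by a conjugate and choosing $x$ afresh, we may assume that $x=yz$. Then $y,z\in L$ and $L=G$, a contradiction.
\end{proof}

\subsection{Proof of Theorem B}

Let $1<H<G$. If the action on the cosets of $H$ is binary, then $|H|=2$ by Proposition~\ref{p: linear}. If $H=\gen t$ has order $2$, then the closed involutions are the conjugates of $t$. So, by Lemma~\ref{l: inv}, the action is binary if and only if $t$ is not a product of two of its conjugates. Lemma~\ref{l: edges} completes the proof.\qed

\end{document}
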